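\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\coker}{coker}

\title{Multi-Component NLS Models on Hermitian Symmetric Spaces:\\
Jordan Form of the Lax Operator in an Arbitrary Representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Lax operator of the multi-component NLS equations is studied for every irreducible Hermitian symmetric space and every finite-dimensional representation of the Lie algebra~$\g$. The potential is only assumed bounded and integrable. Each discrete eigenvalue carries a partition which does not depend on the representation. An explicit formula in terms of this partition gives the sizes of all Jordan blocks in all representations, and hence the exact orders of the poles of the resolvent. The operator is similar to the direct sum of the free operator and these blocks precisely when there are no spectral singularities, and in that case the completeness relation is proved.
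\end{abstract}

\section{Introduction}

The nonlinear Schr\"odinger equation \cite{ZS}
\[
\ri q_t+q_{xx}+2|q|^2q=0
\]
and its vector version \cite{Man} are the first members of the family of integrable multi-component NLS (MNLS) equations which Fordy and Kulish \cite{FK} attached to the Hermitian symmetric spaces. All of them have a Lax operator of the form
\begin{equation}\label{L}
L\chi\equiv \ri\frac{d\chi}{dx}+(Q(x)-\lambda J)\chi=0 .
\end{equation}
Here $J$ is an element of a complex simple Lie algebra $\g$ which defines a grading $\g=\g_{-1}\oplus\g_0\oplus\g_1$, and $Q(x)\in\g_{-1}\oplus\g_1$.

The nonlinear equation is the same in all representations of $\g$, but the spectral problem (\ref{L}) is not. Gerdjikov and Grahovski \cite{GG} studied this dependence for the {\bf BD.I} spaces, with eigenvalues created by one particular dressing factor. They gave the completeness relations in the typical, the adjoint and the spinor representation, and found double poles in the first two and simple poles in the third. For one further representation, the $112$-dimensional one of $so(7)$, they described the $\lambda$-dependence of the dressing factor.

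The other spectral results known to us concern the typical or the adjoint representation. They include the fundamental analytic solutions (FAS) and the expansions over `squared solutions' \cite{AKNS,G86,G02}, recently extended to constant boundary conditions \cite{GI}, the dressing factors for orthogonal and symplectic algebras \cite{Iv}, the soliton matrices with multiple zeros \cite{SY}, and the rank-one and rank-two solitons of spinor condensates \cite{DWY}.

We solve the problem of \cite{GG} for all irreducible Hermitian symmetric spaces, all finite-dimensional representations $V$ and all $Q\in L^1\cap L^\infty$. No reduction is imposed on $Q$, and the eigenvalues may have any multiplicity. With $r$ the rank of the symmetric space, we show that:
\begin{enumerate}\itemsep0pt
\item[i)] each non-real eigenvalue has a \emph{type} $k_1\ge\dots\ge k_r\ge0$, independent of $V$, and all types occur;
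\item[ii)] the type determines every Jordan block in every $V$, by formula (\ref{kappa});
\item[iii)] in the irreducible representation with highest weight $\omega$ the pole of the resolvent has order exactly $\sum_ik_i\,\omega(H_i)$, where the $H_i$ are the strongly orthogonal coroots;
\item[iv)] if there are no spectral singularities, the eigenfunctions are complete in every $V$, and the eigenvalues with their types determine the operator up to similarity.
\end{enumerate}
The main result is ii). The block sizes are in general different from the orders of the analytic Gauss factor of the scattering matrix in $V$. This difference does not appear in the typical, adjoint and spinor representations, nor for the type $(1,1)$ considered in \cite{GG}.

Section~2 fixes the notation and the direct scattering problem. Section~3 defines the type, and Section~4 computes the Jordan blocks. Section~5 treats the resolvent and the spectral decomposition. Section~6 gives examples, including those of \cite{GG}. Appendix~A constructs the analytic solutions that we use.

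\section{Preliminaries}

Let $G$ be the simply connected group with Lie algebra $\g$. Let $J$ belong to a Cartan subalgebra $\mathfrak h$, and let $\g_j$, $j=0,\pm1$, be the eigenspaces of $\ad J$. We write $G_0$ for the centralizer of $J$ and put $P_\pm=G_0\exp\g_{\pm1}$. A hat denotes the inverse. The open set $P_-P_+$ consists of the elements which have a Gauss decomposition
\begin{equation}\label{gauss}
e^{Y}De^{-X},\qquad Y\in\g_{-1},\quad D\in G_0,\quad X\in\g_1 .
\end{equation}
The factors are unique and holomorphic on this set.

Let $\gamma_1,\dots,\gamma_r$ be Harish-Chandra's strongly orthogonal long roots of $\g_1$. They give commuting $sl(2)$-triples $E_i,H_i,F_i$ with $E_i\in\g_1$. Let $w_i\in G$ be the image of $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ in the $i$-th copy of $SL(2)$. Put
\[
H=H_1+\dots+H_r,\qquad Z=2J-H,\qquad \ve_i(H_j)=\delta_{ij}.
\]
The element $Z$ commutes with all the triples. We use the following known facts \cite{Moore,RRS}.
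\begin{enumerate}\itemsep0pt
\item[(a)] The weights of $H_1,\dots,H_r$ in $\g_1$ are $2\ve_i$, $\ve_i+\ve_j$ ($i<j$) and $\ve_i$. Their multiplicities are $1$, $a\ge1$ and $b\ge0$ respectively, for all $i,j$. The weights in $\g_0$ are among $0$, $\ve_i-\ve_j$ and $\pm\ve_i$.
\item[(b)] Every permutation of the $\gamma_i$ is induced by an element of the Weyl group of $G_0$.
\item[(c)] The elements $w_1\cdots w_s$, $0\le s\le r$, represent the double cosets of the Weyl group of $G_0$ in that of $G$. By the Bruhat decomposition, $G=\bigcup_sP_-w_1\cdots w_sP_+$.
\end{enumerate}
For $\tau\in\C^r$ define
\[
\Gamma(\tau)=\prod_{i=1}^re^{\tau_iE_i}w_i .
\]
A computation with $2\times2$ matrices gives
\begin{equation}\label{sl2}
e^{\tau_iE_i}w_i=e^{F_i/\tau_i}\,\tau_i^{H_i}\,e^{-E_i/\tau_i},\qquad \tau_i\ne0 .
\end{equation}
In particular $w_1\cdots w_s$ and $\Gamma(0,\dots,0,1,\dots,1)$, with $s$ zeros, lie in the same $(P_-,P_+)$ double coset.

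\subsection{The Lax operator in a representation $V$}

Let $V$ be a non-trivial finite-dimensional representation, with a scalar product for which $J$ is Hermitian. Split $V=V_+\oplus V_0\oplus V_-$ according to the sign of $J$. Let $\Pi_+,\Pi_0,\Pi_-$ be the projectors and put $\Pi=\Pi_++\Pi_-$. Throughout, $Q\in L^1\cap L^\infty$.

The $V_0$-component of (\ref{L}) does not contain $\lambda$. As in \cite{GG} we integrate it, starting from $\sigma\infty$, where $\sigma=\pm$ is fixed. Since $\Pi_0Q\Pi_0=0$, this leads to the operator
\begin{equation}\label{Lambda}
\Lambda_Vf=J^{-1}\Big(\ri\frac{df}{dx}+\Pi Qf+\ri Q(x)\int_{\sigma\infty}^x\Pi_0Q(y)f(y)\,dy\Big)
\end{equation}
in $L^2(\R,\Pi V)$, with the Sobolev space $W^{1,2}$ as its domain. If $V_0=0$ then $L=J(\Lambda_V-\lambda)$. For $V=\g$, (\ref{Lambda}) gives the two recursion operators of the MNLS hierarchy.

With the scalar function $\beta=|Q|^{1/2}\in L^2\cap L^\infty$ we can write
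\begin{equation}\label{pert}
\Lambda_V=\Lambda_0+\beta M\beta,\qquad \Lambda_0=\ri J^{-1}\frac{d}{dx},
\end{equation}
where $M$ is a bounded multiplication operator plus a Hilbert--Schmidt operator. The operator $\Lambda_0$ is self-adjoint, and the perturbation is bounded and relatively compact. So the non-real spectrum of $\Lambda_V$ consists of isolated eigenvalues of finite algebraic multiplicity. At each of them the order of the pole of the resolvent is the size of the largest Jordan block.

For non-real $\lambda$ and $u\in L^2(\R,\Pi V)$, the map $f\mapsto\Phi=f+\ri\int_{\sigma\infty}^x\Pi_0Qf\,dy$ is a bijection between the solutions of $(\Lambda_V-\lambda)f=u$ and those of
\begin{equation}\label{bvp}
L\Phi=Ju,\qquad \Phi\ \text{bounded},\qquad \Phi(\sigma\infty)=0 .
\end{equation}
Indeed, $L\Phi=J(\Lambda_V-\lambda)f$. Conversely, if $\Phi$ solves (\ref{bvp}), then $f=\Pi\Phi$ is bounded and $(\ri\partial_x-\lambda J)f=Ju-\Pi Q\Phi\in L^2$. The matrix $\lambda J$ has no real eigenvalues on $\Pi V$, so $f\in W^{1,2}$. The $V_0$-component of (\ref{bvp}) then shows that $\Phi$ is the image of $f$.

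The choice of $\sigma$ enters through the projectors
\[
\cP^\pm=\Pi_\pm\quad\text{if }\sigma=-,\qquad\qquad \cP^\pm=\Pi_\pm+\Pi_0\quad\text{if }\sigma=+ .
\]
For $g\in G$ let $A_V(g)$ be the operator $\cP^+g\cP^+$ on $\cP^+V$, and put $d_V(g)=\det A_V(g)$. The group $P_+$ preserves the image of $\cP^+$, and $P_-$ preserves its kernel. Hence
\begin{equation}\label{equiv}
A_V(p_-gp_+)=A_V(p_-)A_V(g)A_V(p_+),\qquad p_\pm\in P_\pm,
\end{equation}
and the outer factors are invertible.

The centre of $\g_0$ is $\C J$. So the traces of $\g_0$ on $V_+$ and on $V_0$ are multiples of the Killing pairing with $J$. The trace on $V_0$ is therefore zero, and by (a)
\begin{equation}\label{NV}
N_V:=\tr(\Pi_+H_i)=\frac{2+a(r-1)+b}{\dim\g_1}\,\tr(\Pi_+J)>0 .
\end{equation}
On the element (\ref{gauss}) we have $d_V=\det D|_{V_+}$ for both values of $\sigma$. By (\ref{sl2}) and continuity,
\begin{equation}\label{dV}
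d_V(\Gamma(\tau))=(\tau_1\cdots\tau_r)^{N_V}.
\end{equation}
Together with (c) and (\ref{equiv}) this shows that $d_V(g)\neq0$ if and only if $g\in P_-P_+$.

\subsection{Direct scattering problem for $L$}

We work in the upper half-plane $\C_+$. The substitution $(J,\lambda)\to(-J,-\lambda)$ leaves $L$ unchanged and carries all definitions and results over to $\C_-$. It exchanges $E_i$ with $F_i$ and $\cP^+$ with $\cP^-$, and it changes the signs of $H_i$, $Z$ and $\Lambda_V$.

The Jost solutions exist in general only for real $\lambda$. We replace them by solutions obtained from the tails of the potential, following the idea of \cite{BC,Zhou}. The next lemma is proved in Appendix~A.

\begin{lemma}\label{lem:jost}
{\rm 1)} Let $\mathcal U$ be a neighbourhood of the identity in $G$. There are $x_0>0$ and $G$-valued solutions $\phi,\psi$ of {\rm(\ref{L})}, continuous for $\lambda\in\overline{\C}_+$ and analytic in $\C_+$, such that
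\[
\phi\,e^{\ri\lambda Jx}\in\mathcal U\quad\text{for }x\le-x_0,\qquad \psi\,e^{\ri\lambda Jx}\in\mathcal U\quad\text{for }x\ge x_0 .
\]
For real $\lambda$ they differ from the Jost solutions at $-\infty$ and $+\infty$ by right factors in $\exp\g_1$ and $\exp\g_{-1}$ respectively.

{\rm 2)} For all sufficiently large $\lambda\in\overline{\C}_+$ there is a solution $\chi$ such that $\chi e^{\ri\lambda Jx}$ lies in a compact subset of $G$ independent of $x$ and $\lambda$.
\end{lemma}

We take $\mathcal U$ compact and so small that $\|g^{\pm1}-1\|\le\frac12$ in $V$ for $g\in\mathcal U$. Put
\[
T(\lambda)=\hat\psi\phi\in G,\qquad\lambda\in\overline\C_+ .
\]
Where $T=e^YD^+e^{-X}$ has a Gauss decomposition, the FAS is
\begin{equation}\label{fas}
\chi^+=\phi\,e^{X}=\psi\,e^{Y}D^+ .
\end{equation}
The first expression shows that $\chi^+e^{\ri\lambda Jx}$ stays in a compact subset of $G$ for $x\le0$, and the second shows it for $x\ge0$. Both bounds are locally uniform in $\lambda$.

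On the real axis $T$ differs from the usual scattering matrix by a left factor in $\exp\g_{-1}$ and a right factor in $\exp\g_1$. So $D^+$ and $\chi^+$ are the usual Gauss factor and FAS. A \emph{spectral singularity} is a real $\lambda$ at which $T$, or its counterpart for $\C_-$, has no Gauss decomposition. This notion does not involve $V$.

\section{The type of a discrete eigenvalue}

Fix $\lambda_0\in\C_+$, put $\zeta=\lambda-\lambda_0$, and let $\cO$ be the ring of convergent power series in $\zeta$. A square matrix over $\cO$ with non-zero determinant can be brought to the Smith form $\mathrm{diag}(\zeta^{\kappa_1},\zeta^{\kappa_2},\dots)$ by invertible left and right factors. We call the $\kappa_j$ its \emph{exponents}. They are determined by the size of the matrix and by its cokernel $\bigoplus_j\cO/\zeta^{\kappa_j}\cO$.

The following lemma is an instance of the classical correspondence between the Jordan chains of an operator and those of its characteristic matrix, see \cite{GKL,CLS}.

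\begin{lemma}\label{lem:smith}
The function $d_V(T(\lambda))$ is not identically zero. The sizes of the Jordan blocks of $\Lambda_V$ at $\lambda_0$ are the non-zero exponents of $A_V(T(\lambda))$.
\end{lemma}

\begin{proof}
The map $\sum_{j<p}\zeta^jf_j\mapsto f_{p-1}$ identifies the solutions of $(\Lambda_V-\lambda_0-\zeta)f=0$ modulo $\zeta^p$ with $\ker(\Lambda_V-\lambda_0)^p$. The argument for (\ref{bvp}) also holds modulo $\zeta^p$. So these solutions correspond to the bounded solutions
\[
\Phi=\phi v=\psi Tv,\qquad v\in V\otimes\cO/\zeta^p\cO,
\]
which vanish at $\sigma\infty$. By Lemma~\ref{lem:jost} and the Cauchy estimates, $\phi e^{\ri\lambda Jx}$ and its inverse are bounded modulo $\zeta^p$ for $x\le-x_0$. Hence $\phi v$ is bounded at $-\infty$ exactly when $\Pi_-v=0$, and it tends to zero there exactly when $v=\Pi_+v$. The same holds for $\psi$ at $+\infty$, with $\Pi_+$ and $\Pi_-$ exchanged. The conditions on $v$ are therefore $v=\cP^+v$ and $\cP^+Tv=0$, so that
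\[
\dim\ker(\Lambda_V-\lambda_0)^p=\dim\ker\big(A_V(T)\bmod\zeta^p\big).
\]
Taking $p=1$ and $\lambda_0$ in the resolvent set gives $d_V(T)\not\equiv0$. The right-hand side then equals $\sum_j\min(p,\kappa_j)$ for all $p$, which proves the lemma.
\end{proof}

Thus the eigenvalues in $\C_+$ are the points where $T\notin P_-P_+$, whatever $V$ is. By (\ref{equiv}), the Jordan blocks do not change if $T$ is replaced by $p_-Tp_+$ with holomorphic germs $p_\pm(\zeta)\in P_\pm$. We write $\sim$ for this equivalence.

The next result is a Smith form inside the group. Its second step is the usual diagonalization in a Jordan algebra. Related normal forms are found in \cite{Kr} for cubic Jordan algebras over the integers and in \cite{DN} for arcs in Grassmannians.

\begin{proposition}\label{prop:type}
There are unique integers $k_1\ge\dots\ge k_r\ge0$ such that
\[
T\sim\Gamma(\zeta^{k_1},\dots,\zeta^{k_r}).
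\]
They depend only on $Q$ and $\lambda_0$.
\end{proposition}

\begin{proof}
\emph{Step 1.} By (c) we may assume that $T(\lambda_0)=w:=w_1\cdots w_s$. For a set of indices $I$ put $H_I=\sum_{i\in I}H_i$ and $\n_I=\{X\in\g_1:[H_I,X]=2X\}$. By (a), $\n_I$ is the sum of the weight spaces $\n_{ij}\subset\g_1$ of weights $\ve_i+\ve_j$ with $i,j\in I$, and $\n_{ii}=\C E_i$.

Let $S=\{1,\dots,s\}$. Since $\Ad(w)J=J-H_S$, the space $\n_S$ is a complement to $\mathrm{Lie}\,P_-+\Ad(w)\,\mathrm{Lie}\,P_+$ in $\g$. So the map $(p_-,X,p_+)\mapsto p_-e^Xwp_+$ from $P_-\times\n_S\times P_+$ to $G$ is a submersion at $(1,0,1)$, and it has a local holomorphic section. Therefore $T\sim e^{X}w$ with $X\in\n_S\otimes\cO$.

\emph{Step 2.} If a germ $g(\zeta)\in G$ centralizes $J$ and $H_S$, then both $g$ and $\hat wgw$ lie in $G_0$. We may then replace $X$ by $\Ad(g)X$. We use this to make $X$ a combination of the $E_i$.

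Suppose that $X=\sum_{l\in S\setminus I}\tau_lE_l+X_I$ with $0\ne X_I\in\n_I\otimes\cO$; initially $I=S$. Write $X_I=\zeta^kX'$ with $X'(0)\neq0$. We take $g=e^K$, where $K\in\g_0\otimes\cO$ is a sum of vectors of weights $\ve_i-\ve_j$ with distinct $i,j\in I$. Such a $g$ centralizes $J$ and $H_S$, preserves $\n_I$, and by (a) fixes $E_l$ for $l\notin I$.

First assume that all diagonal components $X'_{ii}(0)$ vanish, and choose $X'_{ij}(0)\ne0$. By $sl(2)$ theory, $[X'_{ij}(0),F_i]$ is a non-zero vector in $\g_0$ of weight $\ve_j-\ve_i$. Choose a constant $K$ of the opposite weight whose Killing pairing with this vector is not zero. Then $[K,X'_{ij}(0)]\neq0$, and this is the $ii$-component of $e^{\ad K}X'(0)$.

So we may assume that, for some $i\in I$,
\[
X'=cE_i+X^{(1)}+X^{(0)},\qquad c(0)\neq0,
\]
where the superscript is the eigenvalue of $\ad H_i$. Take $K=c^{-1}[F_i,X^{(1)}]$. It lowers this eigenvalue by one, and $[K,cE_i]=-X^{(1)}$. Hence $e^{\ad K}X'\in cE_i+\n_{I\setminus\{i\}}\otimes\cO$. This removes $i$ from $I$. After at most $s$ steps we have $X=\sum_{i\le s}\tau_iE_i$.

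\emph{Step 3.} By (\ref{sl2}), $T\sim\Gamma(\tau_1,\dots,\tau_s,1,\dots,1)$. No $\tau_i$ vanishes identically, by (\ref{dV}) and Lemma~\ref{lem:smith}. Using (b) we arrange the $\tau_i$ by decreasing order of vanishing. A unit factor $c$ in $\tau_i$ is removed by the germ $(\sqrt c\,)^{-H_i}$. This proves existence.

\emph{Step 4.} Take $V=\g$ and $\sigma=-$. By (\ref{sl2}) and (a), the exponents of $A_\g(T)$ are
\begin{equation}\label{adj}
2k_i\ \ (\text{once}),\qquad k_i+k_j,\ i<j\ \ (a\text{ times}),\qquad k_i\ \ (b\text{ times}).
\end{equation}
By Lemma~\ref{lem:smith} this list depends only on $Q$ and $\lambda_0$. Its largest entry is $2k_1$. When $k_1,\dots,k_j$ are known and the entries involving only them are deleted, the largest remaining entry is $k_1+k_{j+1}$. So the list determines all the $k_i$.
\end{proof}

We call $k=(k_1,\dots,k_r)$ the \emph{type} of $\lambda_0$. It is non-zero exactly at the eigenvalues. In Step~4 we have $A_\g(T)=\Ad D^+|_{\g_1}$, so the type can be read from $D^+$. Since $D^+$ is conserved along Schwartz solutions of the MNLS equation \cite{GG}, the type is an integral of motion.

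Every type occurs, even under the focusing reduction. For $Q=\sum_i(q_iE_i+q_i^*F_i)$ the problem splits into $r$ Zakharov--Shabat systems, and $D^+=\prod_i\alpha_i(\lambda)^{H_i}$, where $1/\alpha_i$ is the transmission coefficient of $q_i$. The multiple-pole soliton potentials \cite{ZS,SY} realize any finite Blaschke product as $\alpha_i$. So one can prescribe any finite set of eigenvalues in $\C_+$ together with their types.

\section{Jordan blocks in an arbitrary representation of $\g$}

Let $S^n$ be the irreducible $sl(2)$-module of dimension $n+1$. Under the $r$ triples and $Z$, the space $V$ is a direct sum of modules
\begin{equation}\label{branch}
U=S^{n_1}\otimes\dots\otimes S^{n_r},\qquad Z|_U=z\in\R .
\end{equation}
The weights of $U$ are the sequences $\nu=(\nu_1,\dots,\nu_r)$ with $\nu_i\in\{-n_i,-n_i+2,\dots,n_i\}$. For such a weight put
\[
h_0=0,\qquad h_j=\nu_1+\dots+\nu_j,\qquad \ell=\max\{j:\ h_{j-1}+h_j\le n_j\}.
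\]
The set on the right always contains $j=1$. With $k_{r+1}=0$ define
\begin{equation}\label{kappa}
\kappa(\nu)=\sum_{j=\ell}^r(k_j-k_{j+1})h_j=k_\ell(\nu_1+\dots+\nu_\ell)+\sum_{j>\ell}k_j\nu_j .
\end{equation}
We call $\nu$ \emph{active} if
\[
-h_r<z\le h_r\quad(\text{when }\sigma\im\lambda_0<0),\qquad\quad -h_r\le z<h_r\quad(\text{when }\sigma\im\lambda_0>0).
\]
For the spaces of tube type $Z=0$, and the condition is simply $h_r>0$.

\begin{theorem}\label{thm:main}
Let $Q\in L^1\cap L^\infty$ and let $\lambda_0\notin\R$ be an eigenvalue of type $k$. The sizes of the Jordan blocks of $\Lambda_V$ at $\lambda_0$, with their multiplicities, are the non-zero numbers $\kappa(\nu)$, where $\nu$ runs over the active weights of all summands {\rm(\ref{branch})} of $V$.
\end{theorem}

It is enough to treat $\lambda_0\in\C_+$, since passing to $\C_-$ only changes the sign of $z$. By Section~3 we must find the cokernel of $A_V(e^Ew_1\cdots w_r)$, where
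\[
E=\zeta^{k_1}E_1+\dots+\zeta^{k_r}E_r .
\]
This operator is a direct sum over the summands $U$, so we fix one of them. Let $U_m$ be the eigenspaces of $H$ in $U$. The index $m$ runs over the integers with the parity of $n_1+\dots+n_r$. In Sections~4.1 and~4.2 the modules $U$ and their weight spaces are tensored with $\cO$.

\subsection{Reduction to powers of $E$}

On $U$ we have $2J=H+z$. Hence $\cP^+U=U_{\ge m_0}$, where $m_0$ is the least $m$ with $m+z>0$ (for $\sigma=-$) or with $m+z\ge0$ (for $\sigma=+$). Put
\[
m_*=\max(m_0,2-m_0)\ge1 .
\]
The inequality $h_r\ge m_*$ means $-h_r<m_0\le h_r$, which is the condition that $\nu$ be active.

\begin{lemma}\label{lem:hankel}
The part of the cokernel belonging to $U$ is isomorphic to
\[
\bigoplus_{m\ge m_*}\coker\big(E^m:U_{-m}\to U_m\big).
\]
\end{lemma}

\begin{proof}
The element $w_1\cdots w_r$ maps $U_m$ onto $U_{-m}$. So the cokernel is
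\[
U\big/\big(e^EU_{\le-m_0}+U_{\le m_0-2}\big).
\]
Applying $e^{-E}$ gives the same expression with $(m_0,E)$ replaced by $(2-m_0,-E)$. The sign of $E$ does not affect the assertion, so we may assume $m_0=m_*$. We then need the cokernel of the block matrix with entries
\[
C_{ij}E^{m_*+i+j}:\ U_{-m_*-2j}\to U_{m_*+2i},\qquad C_{ij}=\frac1{(m_*+i+j)!},\qquad i,j\ge0 .
\]
All leading principal minors of $C$ are non-zero. Indeed, in the minor of order $d$ multiply row $i$ by $(m_*+i+d-1)!$. Column $j$ becomes a monic polynomial in $i$ of degree $d-1-j$, and we obtain a Vandermonde determinant.

Therefore $C=C^-C^+$ with $C^-$ lower triangular, $C^+$ upper triangular and both invertible. It follows that
\[
C_{ij}E^{m_*+i+j}=\sum_{l\le\min(i,j)}\big(C^-_{il}E^{i-l}\big)\,E^{m_*+2l}\,\big(C^+_{lj}E^{j-l}\big).
\]
The outer factors form block-triangular matrices over $\cO$ with non-zero constants on the diagonal, so they are invertible. The middle factor is the direct sum of the maps $E^m:U_{-m}\to U_m$.
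\end{proof}

\subsection{The exponents of $E^m$}

\begin{lemma}\label{lem:lef}
For $m\ge1$ the exponents of $E^m:U_{-m}\to U_m$ are the numbers $\kappa(\nu)$, where $\nu$ runs over the weights of $U$ with $h_r=m$.
\end{lemma}

\begin{proof}
We use induction on $r$. For $r=1$ there is at most one such weight, and the exponent is $k_1m$.

Let $r>1$ and $n=n_r$. Write $U=U'\otimes\C[y]/(y^{n+1})$, where $E_r$ is multiplication by $y$ and $y^p$ has weight $2p-n$. Then
\[
E=\zeta^{k_r}(E'+y),\qquad E'=\sum_{i<r}\zeta^{k_i-k_r}E_i .
\]
The operator $E'$ is defined over $\cO$ because $k_r$ is the smallest of the $k_i$. Let a variable $u$ act on $U'$ as $E'$. Then
\begin{equation}\label{tensor}
U/(E'+y)^mU=U'\otimes_{\C[u]}\mathcal R,\qquad \mathcal R=\C[u,y]\big/\big(y^{n+1},(u+y)^m\big).
\end{equation}
If $v\in U'$ has weight $h$ and $\varrho\in\mathcal R$ has degree $p$, then $v\otimes\varrho$ has weight $h+2p-n$.

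In the variables $-y$ and $u+y$ the ring $\mathcal R$ is the $sl(2)$-module $S^n\otimes S^{m-1}$, and $u$ is its raising operator. By the Clebsch--Gordan rule,
\[
\mathcal R\simeq\bigoplus_{p=0}^{\min(n,m-1)}\C[u]\big/\big(u^{\,n+m-2p}\big)
\]
as a graded $\C[u]$-module, where the $p$-th summand is generated in degree $p$. We insert this in (\ref{tensor}) and take the part of weight $m$:
\begin{equation}\label{rec}
\coker\big((E'+y)^m:U_{-m}\to U_m\big)\simeq\bigoplus_{p=0}^{\min(n,m-1)}\coker\big(E'^{\,h}:U'_{-h}\to U'_h\big),\qquad h=n+m-2p\ge1 .
\end{equation}

Now take a weight with $h_r=m$ and $\nu_r=2p-n$, $0\le p\le n$. It has $h_{r-1}=n+m-2p$. So the condition $p\le m-1$ is the same as $h_{r-1}+h_r>n$, that is $\ell<r$. By (\ref{rec}) and the induction hypothesis, each weight with $\ell<r$ gives the exponent $\sum_{j=\ell}^{r-1}(k_j-k_{j+1})h_j$ of $(E'+y)^m$.

The size of this square matrix is the number of weights with $h_r=m$. Its remaining exponents, one for each weight with $\ell=r$, are therefore zero. Finally, the factor $\zeta^{mk_r}$ adds $k_rh_r$ to every exponent, which gives (\ref{kappa}).
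\end{proof}

Lemmas \ref{lem:hankel} and \ref{lem:lef} complete the proof of Theorem~\ref{thm:main}.

For $\zeta\ne0$ the map $E^m$ is the hard Lefschetz isomorphism of a monomial complete intersection, for which the use of $sl(2)$ is classical \cite{St}. An index of the same kind as $\ell$, the last place at which a lattice path can be reflected, is used in \cite{JLMO} to describe Gr\"obner bases of the corresponding ideals over a field. Lemma~\ref{lem:lef} describes how the isomorphism degenerates at $\zeta=0$.

\subsection{Multiplicities and orders of the poles}

We choose the positive roots of $\g$ so that a root $\alpha$ is positive whenever the first non-zero number among $\alpha(H_1),\dots,\alpha(H_r)$ is positive.

\begin{corollary}\label{cor:pole}
An eigenvalue of type $k$ has algebraic multiplicity $N_V(k_1+\dots+k_r)$, with $N_V$ given by {\rm(\ref{NV})}. If $V$ is irreducible with highest weight $\omega$, the resolvent of $\Lambda_V$ has there a pole of order exactly
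\[
k_1\omega(H_1)+\dots+k_r\omega(H_r).
\]
\end{corollary}

\begin{proof}
The first statement follows from Lemma~\ref{lem:smith}, Proposition~\ref{prop:type} and (\ref{dV}).

By (a), the elements $\mu=\sum_ik_iH_i$ and $J$ are dominant. So is $H-J=-\Ad(w_1\cdots w_r)J$, because $-w_1\cdots w_r$ permutes the roots without changing their values on the $H_i$.

Since $h_j\le n_1+\dots+n_j$, formula (\ref{kappa}) gives $\kappa(\nu)\le\sum_ik_in_i$. This number is an eigenvalue of $\mu$ in $V$, so it is at most $\omega(\mu)$.

The highest weight vector of $V$ generates a summand with $n_i=\omega(H_i)$. Take $\nu=(n_1,\dots,n_r)$ in it. As $\g$ is simple, $\omega$ is positive on non-zero dominant elements. So $h_r+z=2\omega(J)>0$ and $h_r-z=2\omega(H-J)>0$, and $\nu$ is active. The definition of $\ell$ forces $h_{\ell-1}=0$, and hence $\kappa(\nu)=\omega(\mu)$.
\end{proof}

\section{Resolvent and spectral decomposition in an arbitrary representation of $\g$}

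Let $\lambda\in\C_\pm$ not be an eigenvalue. The resolvent $R(\lambda)=(\Lambda_V-\lambda)^{-1}$ has the kernel
\begin{equation}\label{res}
R^\pm(x,y,\lambda)=\ri\,\Pi\,\chi^\pm(x,\lambda)\big(\cP^\pm-\theta(x-y)\big)\hat\chi^\pm(y,\lambda)\,J ,
\end{equation}
where $\theta$ is the step function. Indeed, if we omit $\Pi$ and apply the kernel to a compactly supported $u$, we obtain a solution of (\ref{bvp}). This uses only that $\chi^\pm e^{\ri\lambda Jx}$ stays in a compact subset of $G$, and the kernel is bounded by a constant depending only on that subset. So for large $\lambda$ we may use the solution from part~2) of Lemma~\ref{lem:jost}. That solution also shows that (\ref{bvp}) with $u=0$ has only the zero solution for large non-real $\lambda$. Hence the non-real eigenvalues form a bounded set.

\begin{theorem}\label{thm:sim}
For $Q\in L^1\cap L^\infty$, any non-trivial $V$ and either $\sigma$, the following are equivalent:
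\begin{enumerate}\itemsep0pt
\item[{\rm 1)}] there are no spectral singularities;
\item[{\rm 2)}] $\Lambda_V$ is similar to the direct sum of $\Lambda_0$ and a finite matrix without real eigenvalues;
\item[{\rm 3)}] in some strip $0<|\im\lambda|<\delta$ the resolvent exists and $\|R(\lambda)\|\le C/|\im\lambda|$.
\end{enumerate}
In this case the Jordan form of the matrix is given by Theorem~{\rm\ref{thm:main}}, the continuous spectrum is $\R$ with multiplicity $\dim V-\dim V_0$, and
\begin{equation}\label{compl}
\begin{split}
\Pi\,\delta(x-y)={}&\frac1{2\pi}\int_{-\infty}^\infty d\lambda\;\Pi\Big(\chi^+(x,\lambda)\cP^+\hat\chi^+(y,\lambda)-\chi^-(x,\lambda)\cP^-\hat\chi^-(y,\lambda)\Big)J\\
&-\sum_j\mathop{\rm Res}_{\lambda=\lambda_j}R(x,y,\lambda).
\end{split}
\end{equation}
The sum is over the eigenvalues. The identity holds after pairing with continuous compactly supported functions of $x$ and of $y$, and the integral over $\lambda$ then converges absolutely.
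\end{theorem}

\begin{proof}
$1)\Rightarrow2)$. We use Kato's method of smooth perturbations \cite{Kato}; see \cite{Ste,FF} for its use with other non-self-adjoint operators. The function $d_V(T)$ is continuous on $\overline\C_+$ and has no real zeros, and the same holds for $\C_-$. So there are finitely many non-real eigenvalues. Let $\pi_{\rm d}$ be the sum of their Riesz projectors and $\pi_{\rm c}=1-\pi_{\rm d}$.

The group $e^{-\ri s\Lambda_0}$ translates each eigencomponent of $J$ with non-zero speed. Hence
\begin{equation}\label{sm0}
\int_\R\|\beta e^{-\ri s\Lambda_0}u\|^2ds\le\|J\|\,\|\beta\|_{L^2}^2\|u\|^2 .
\end{equation}
Put $R_0=(\Lambda_0-\lambda)^{-1}$. By Plancherel's theorem, $\beta R_0u$ lies in the Hardy spaces of $\C_\pm$ with norm at most $C\|u\|$.

Outside small discs around the eigenvalues the kernel (\ref{res}) is bounded uniformly in $x,y,\lambda$. So $\beta R\beta$ is uniformly bounded there. By (\ref{pert}),
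\[
\beta R=(1-\beta R\beta M)\,\beta R_0 .
\]
Inside the discs $R\pi_{\rm c}$ is holomorphic and bounded. Therefore $\beta R\pi_{\rm c}u$ also lies in the Hardy spaces with norm at most $C\|u\|$. For large $|\im\lambda|$ it is, up to a constant factor, the Laplace transform of $\beta e^{-\ri s\Lambda_V}\pi_{\rm c}u$ on a half-line. The Paley--Wiener theorem, and the same argument for the adjoint, give
\begin{equation}\label{sm1}
\int_\R\Big(\|\beta e^{-\ri s\Lambda_V}\pi_{\rm c}u\|^2+\|\beta(e^{\ri s\Lambda_V}\pi_{\rm c})^*u\|^2\Big)ds\le C\|u\|^2 .
\end{equation}

Put $\Omega(s)=e^{\ri s\Lambda_V}\pi_{\rm c}e^{-\ri s\Lambda_0}$ and $\tilde\Omega(s)=e^{\ri s\Lambda_0}e^{-\ri s\Lambda_V}\pi_{\rm c}$. Then
\begin{align*}
\frac d{ds}\langle\Omega(s)u,v\rangle&=\ri\,\big\langle M\beta e^{-\ri s\Lambda_0}u,\ \beta(e^{\ri s\Lambda_V}\pi_{\rm c})^*v\big\rangle,\\
\frac d{ds}\langle\tilde\Omega(s)u,v\rangle&=-\ri\,\big\langle M\beta e^{-\ri s\Lambda_V}\pi_{\rm c}u,\ \beta e^{-\ri s\Lambda_0}v\big\rangle .
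\end{align*}
By (\ref{sm0}), (\ref{sm1}) and the Cauchy--Schwarz inequality, the integrals of these derivatives over $(s,\infty)$ tend to zero as $s\to\infty$, uniformly for $\|v\|\le1$. So the strong limits $\Omega$ and $\tilde\Omega$ exist.

Clearly $\Omega\tilde\Omega=\pi_{\rm c}$ and $e^{\ri s\Lambda_V}\Omega=\Omega e^{\ri s\Lambda_0}$. Also $\tilde\Omega\Omega=1$, because $\pi_{\rm d}$ has finite rank and $e^{-\ri s\Lambda_0}\to0$ weakly. Hence the restriction of $\Lambda_V$ to the range of $\pi_{\rm c}$ is similar to $\Lambda_0$. The spectrum of $\Lambda_0$ is absolutely continuous and covers $\R$ with multiplicity $\dim\Pi V$.

\emph{The completeness relation.} The function $\langle R\pi_{\rm c}u,v\rangle=\langle R_0\tilde\Omega u,\Omega^*v\rangle$ is the Cauchy transform of an integrable density with total integral $\langle\pi_{\rm c}u,v\rangle$. Almost everywhere this density equals the jump of the function across $\R$ divided by $2\pi\ri$. The operator $R\pi_{\rm d}$ has no jump, so the jump can be computed from (\ref{res}). The terms with $\theta$ cancel, since $\chi(x)\hat\chi(y)$ is the same for all fundamental solutions. Adding $\pi_{\rm d}=-\sum_j\mathrm{Res}_{\lambda_j}R$ gives (\ref{compl}).

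$2)\Rightarrow3)$ holds because $\Lambda_0$ is self-adjoint.

$3)\Rightarrow1)$. Let $\eta=\im\lambda>0$ be small and let $\sigma=-$. For $x<-x_0$ and $y>x_0$, formulas (\ref{fas}) and (\ref{res}) give
\[
R^+(x,y,\lambda)=\ri\,\Pi\,\phi(x)\,A_V(T)^{-1}\Pi_+\hat\psi(y)J .
\]
By the choice of $\mathcal U$, for $v\in V_+$ we have
\[
\|\Pi\phi v\|_{L^2(-\infty,-x_0)}\ge c\,\eta^{-1/2}|v|,\qquad \|J\hat\psi^\dagger v\|_{L^2(x_0,\infty)}\ge c\,\eta^{-1/2}|v|,
\]
with $c>0$ independent of $\lambda$. So $\|R(\lambda)\|\ge c^2\eta^{-1}\|A_V(T)^{-1}\|$. By 3), $A_V(T)^{-1}$ is bounded. Hence $|d_V(T)|$ is bounded below up to the real axis.

For $\sigma=+$ take $x>x_0$ and $y<-x_0$. There the kernel is $-\ri\Pi\psi(x)\big(e^YD^+\Pi_-e^{-X}\big)\hat\phi(y)J$. The middle factor vanishes on $V_+\oplus V_0$ and acts on $V_-$ with determinant $1/d_V(T)$, so the same argument applies. The lower half-plane is treated in the same way.
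\end{proof}

Theorems \ref{thm:main} and \ref{thm:sim}, together with the list (\ref{adj}), give the following classification.

\begin{corollary}\label{cor:class}
For two potentials without spectral singularities the following are equivalent: their operators $\Lambda_V$ are similar for every $V$; their recursion operators are similar; they have the same eigenvalues with the same types.
\end{corollary}

\section{The {\bf BD.I}-type spaces and higher representations}

Let $\g=so(n+2)$, $n\ge3$, and let $J$ be dual to $e_1$ in the standard basis of the root space. Then $r=2$, $\gamma_{1,2}=e_1\pm e_2$, $a=n-2$, $b=0$ and $Z=0$. We write $(n_1,n_2)$ for $S^{n_1}\otimes S^{n_2}$. By Theorem~\ref{thm:main}, each weight with $\nu_1+\nu_2>0$ gives a block of size
\begin{equation}\label{bd}
\kappa(\nu)=\begin{cases}k_2(\nu_1+\nu_2)&\text{if }2\nu_1+\nu_2\le n_2,\\ k_1\nu_1+k_2\nu_2&\text{otherwise.}\end{cases}
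\end{equation}
For the highest weight $\omega=\sum_jl_je_j$ the pole has order $(k_1+k_2)l_1+(k_1-k_2)l_2$.

Up to trivial summands, the typical representation is $(1,1)$ and the adjoint one is $(2,0)+(0,2)+(n-2)(1,1)$. The spinor representation of $so(2N+1)$ consists of $2^{N-2}$ copies of $(1,0)+(0,1)$. For $so(7)$, the symmetric cube of the spinor representation is the sum of the $112$-dimensional representation $V^{(3\omega_3)}$ and the spinor representation. Hence
\[
V^{(3\omega_3)}=4(3,0)+4(0,3)+6(2,1)+6(1,2)+2(1,0)+2(0,1).
\]
The results are collected in Table~\ref{tab}.

\begin{table}[ht]\centering
\caption{Spectral data at an eigenvalue of type $(k_1,k_2)$. The symbol $[\kappa]^m$ means $m$ blocks of size $\kappa$. Blocks of size zero are to be omitted.}\label{tab}
\medskip
\begin{tabular}{|l|c|l|}\hline
representation & continuous multiplicity & Jordan blocks\\ \hline
typical & $2$ & $[k_1+k_2]$\\
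adjoint & $2n$ & $[2k_1]\ [k_1+k_2]^{n-2}\ [2k_2]$\\
spinor of $so(2N+1)$ & $2^N$ & $[k_1]^{2^{N-2}}\ [k_2]^{2^{N-2}}$\\
$V^{(3\omega_3)}$ of $so(7)$ & $112$ & $[3k_1]^4\ [2k_1+k_2]^6\ [k_1+2k_2]^6\ [3k_2]^4$\\
& & $[2k_1-k_2]^6\ [k_1]^6\ [k_2]^{24}$\\ \hline
\end{tabular}
\end{table}

The dressing factor of \cite{GG} multiplies $D^+$ by $c(\lambda)^{2J}=c(\lambda)^{H_1+H_2}$, where $c(\lambda)$ has a simple zero at $\lambda_0$. So it creates an eigenvalue of type $k_1=k_2=1$. The first three rows of the table then reproduce the double, double and simple poles found there. The last row gives a pole of order three, with $20$ blocks of size $3$ and $36$ blocks of size $1$.

The typical representation detects only $k_1+k_2$. It does not separate the type $k_1=k_2=1$ from the type $k_1=2$, $k_2=0$, so it cannot replace the adjoint representation in Corollary~\ref{cor:class}.

The summand $(1,2)$ shows that the blocks are not given by the orders $k_1\nu_1+k_2\nu_2$ of $D^+$. On its active weights these orders are $k_1+2k_2$, $k_1$ and $2k_2-k_1$. By (\ref{bd}), the block sizes are $k_1+2k_2$, $k_2$ and $k_2$.

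The exceptional spaces are treated in the same way. For {\bf E.VII} we have $r=3$ and $Z=0$. The $56$-dimensional representation of $E_7$ is $(1,1,1)+8(1,0,0)+8(0,1,0)+8(0,0,1)$, and (\ref{kappa}) gives
\[
[k_1+k_2+k_3]\quad[k_1+k_2-k_3]\quad[k_1]^8\quad[k_2]^8\quad[k_3]^{10}.
\]
The sizes add up to $10(k_1+k_2+k_3)$, in agreement with $N_V=\frac{18}{27}\cdot15=10$.

\section{Conclusions}

For the MNLS models on Hermitian symmetric spaces, the positions of the eigenvalues, their types and the spectral singularities do not depend on the representation. The Jordan blocks depend on it only through its branching to $r$ copies of $sl(2)$ and the element $Z$, according to (\ref{kappa}). When there are no spectral singularities, this determines the Lax operator up to similarity in every finite-dimensional representation.

The normal form of Section~3 uses the fact that $\g_1$ is abelian. General real $J$, as in the $N$-wave equations, is not covered. Neither are potentials with non-zero limits at infinity.

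\appendix
\section{Construction of the analytic solutions}

We prove Lemma~\ref{lem:jost}. Choose a norm on $\g$ with $|[X,Y]|\le|X|\,|Y|$. Let $q=q_++q_-$, $q_\pm\in\g_{\pm1}$, be an integrable potential and let $\im\lambda\ge0$. We look for a solution of (\ref{L}) with potential $q$ in the form
\[
\chi=e^{Y(x)}g(x)\,e^{X(x)}e^{-\ri\lambda Jx},\qquad Y\in\g_{-1},\quad g\in G_0,\quad X\in\g_1 .
\]
Separating the three degrees gives
\[
Y'=\ri\lambda Y+\ri q_-+\tfrac\ri2[Y,[Y,q_+]],\qquad g'=-\ri[Y,q_+]\,g,\qquad X'=-\ri\lambda X+\ri\Ad(\hat g)q_+ .
\]
We write the first equation as
\[
Y(x)=Y_0(x)+\frac\ri2\int_{-\infty}^xe^{\ri\lambda(x-y)}[Y,[Y,q_+]]\,dy,\qquad Y_0(x)=\ri\int_{-\infty}^xe^{\ri\lambda(x-y)}q_-\,dy .
\]
Suppose that $\sup_x|Y_0|\le\delta$ and $\delta\|q_+\|_{L^1}\le\frac14$. Then the right-hand side maps the ball $\sup_x|Y|\le2\delta$ into itself with Lipschitz constant at most $\frac12$. The iterations converge uniformly, so $Y$ is continuous in $(x,\lambda)$ and analytic in $\lambda$ for $\im\lambda>0$.

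The equation for $g$ is linear, and its coefficient has $L^1$-norm at most $2\delta\|q_+\|_{L^1}\le\frac12$. We may normalize $g$ to be $1$ at either $-\infty$ or $+\infty$. Finally we put
\[
X(x)=-\ri\int_x^\infty e^{\ri\lambda(y-x)}\Ad(\hat g(y))\,q_+(y)\,dy,\qquad |X|\le C\|q_+\|_{L^1}.
\]

For part 1), take $q$ equal to $Q$ on $x\le-x_0$ and to zero elsewhere, with $g(-\infty)=1$ and $\delta=\|q_-\|_{L^1}$. If $x_0$ is large, then $e^Yge^X\in\mathcal U$ for all $x$ and all $\lambda\in\overline\C_+$. Let $\phi$ be the solution with potential $Q$ which equals $\chi$ on $x\le-x_0$. Define $\psi$ in the same way from $x\ge x_0$, with $g(+\infty)=1$. For real $\lambda$,
\[
e^{\ri\lambda Jx}\chi=\exp(e^{-\ri\lambda x}Y)\;g\;\exp(e^{\ri\lambda x}X).
\]
In the case of $\phi$ this tends to an element of $\exp\g_1$ as $x\to-\infty$. In the case of $\psi$ it tends to an element of $\exp\g_{-1}$ as $x\to+\infty$. This is the stated relation with the Jost solutions.

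For part 2), take $q=Q$. Approximating $q_-$ in $L^1$ by smooth compactly supported functions and integrating by parts, we see that $\sup_x|Y_0|\to0$ as $\lambda\to\infty$ in $\overline\C_+$. So the construction applies for all large $\lambda$, with bounds independent of $\lambda$. \qed

\begin{thebibliography}{99}\itemsep0pt\small

\bibitem{AKNS} Ablowitz M.J., Kaup D.J., Newell A.C., Segur H., The inverse scattering transform -- Fourier analysis for nonlinear problems, \emph{Stud. Appl. Math.} {\bf 53} (1974), 249--315.

\bibitem{BC} Beals R., Coifman R.R., Scattering and inverse scattering for first order systems, \emph{Comm. Pure Appl. Math.} {\bf 37} (1984), 39--90.

\bibitem{CLS} Cox G., Latushkin Y., Sukhtayev A., Fredholm determinants, Evans functions and Maslov indices for partial differential equations, arXiv:2206.07677.

\bibitem{DN} Docampo R., Nigro A., The arc space of the Grassmannian, arXiv:1510.08833.

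\bibitem{DWY} Doktorov E.V., Wang J., Yang J., Perturbation theory for bright spinor Bose--Einstein condensate solitons, arXiv:0804.2824.

\bibitem{FF} Faupin J., Fr\"ohlich J., Asymptotic completeness in dissipative scattering theory, arXiv:1703.09018.

\bibitem{FK} Fordy A.P., Kulish P.P., Nonlinear Schr\"odinger equations and simple Lie algebras, \emph{Comm. Math. Phys.} {\bf 89} (1983), 427--443.

\bibitem{G86} Gerdjikov V.S., Generalised Fourier transforms for the soliton equations. Gauge-covariant formulation, \emph{Inverse Problems} {\bf 2} (1986), 51--74.

\bibitem{G02} Gerdjikov V.S., Algebraic and analytic aspects of soliton type equations, nlin/0206014.

\bibitem{GG} Gerdjikov V.S., Grahovski G.G., Multi-component NLS models on symmetric spaces: spectral properties versus representations theory, \emph{SIGMA} {\bf 6} (2010), 044.

\bibitem{GI} Gerdjikov V., Ivanov R., MNLS and generalized Fourier transforms for constant boundary conditions, arXiv:2612.38020.

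\bibitem{GKL} Gohberg I.C., Kaashoek M.A., Lay D.C., Equivalence, linearization, and decomposition of holomorphic operator functions, \emph{J. Funct. Anal.} {\bf 28} (1978), 102--144.

\bibitem{Iv} Ivanov R., On the dressing method for the generalised Zakharov--Shabat system, \emph{Nuclear Phys. B} {\bf 694} (2004), 509--524, math-ph/0402031.

\bibitem{JLMO} Jonsson Kling F., Lundqvist S., Mohammadi F., Orth M., The Gr\"obner basis for powers of a general linear form in a monomial complete intersection, arXiv:2506.24028.

\bibitem{Kato} Kato T., Wave operators and similarity for some non-selfadjoint operators, \emph{Math. Ann.} {\bf 162} (1966), 258--279.

\bibitem{Kr} Krutelevich S., Jordan algebras, exceptional groups, and higher composition laws, math/0411104.

\bibitem{Man} Manakov S.V., On the theory of two-dimensional stationary self-focusing of electromagnetic waves, \emph{Soviet Phys. JETP} {\bf 38} (1974), 248--253.

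\bibitem{Moore} Moore C.C., Compactifications of symmetric spaces. II. The Cartan domains, \emph{Amer. J. Math.} {\bf 86} (1964), 358--378.

\bibitem{RRS} Richardson R., R\"ohrle G., Steinberg R., Parabolic subgroups with abelian unipotent radical, \emph{Invent. Math.} {\bf 110} (1992), 649--671.

\bibitem{SY} Shchesnovich V.S., Yang J., General soliton matrices in the Riemann--Hilbert problem for integrable nonlinear equations, \emph{J. Math. Phys.} {\bf 44} (2003), 4604--4639, nlin/0306027.

\bibitem{St} Stanley R.P., Weyl groups, the hard Lefschetz theorem, and the Sperner property, \emph{SIAM J. Algebraic Discrete Methods} {\bf 1} (1980), 168--184.

\bibitem{Ste} Stepin S.A., Complete wave operators in non-selfadjoint Kato model of smooth perturbation theory, arXiv:1711.02380.

\bibitem{ZS} Zakharov V.E., Shabat A.B., Exact theory of two-dimensional self-focusing and one-dimensional self-modulation of waves in nonlinear media, \emph{Soviet Phys. JETP} {\bf 34} (1972), 62--69.

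\bibitem{Zhou} Zhou X., Direct and inverse scattering transforms with arbitrary spectral singularities, \emph{Comm. Pure Appl. Math.} {\bf 42} (1989), 895--938.

\end{thebibliography}
\end{document}
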